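\documentclass[prl,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{How a turbulent plate stays in tune}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The space-time spectrum of random bending waves is derived from the F\"oppl--von K\'arm\'an equations, with no closure and no truncation of the modes. We consider a large periodic plate, weakly forced and damped, whose initial state is Gaussian with a prescribed spectrum, for instance that of Kolmogorov and Zakharov. We prove that the waves keep their phase and oscillate at a nonlinear frequency for a time much longer than the inverse of the frequency shift. If $\eps$ measures the nonlinearity, all but a vanishing part of the energy lies within $\eps^{41/40}$ of the nonlinear dispersion surface, whose distance from the linear one is of order $\eps$. The slope of the plate stays uniformly close to a Gaussian field, so no localized structure appears during this time. Finally, the shift determines an isotropic spectrum through a differential equation, and it can be independent of the wavenumber only where the velocity spectrum is flat.
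\end{abstract}

\maketitle

Weak turbulence (WT) theory treats random interacting waves, on the ocean, in a plasma or on a vibrating plate, as a gas of nearly free waves~\cite{ZLF,Newell,DJR06}. It presupposes that the nonlinearity displaces the dispersion relation without destroying it. Cobelli \emph{et al.}~\cite{Cobelli} tested this on a steel plate. They found the energy on a surface in wavevector-frequency space, whose thickness they could not resolve. Its shift from the linear relation grew with the injected power $P$ and appeared constant at large wavenumber. A more precise measurement later found a decaying shift~\cite{Mordant}, and simulations reproduced the concentration of the energy~\cite{Miquel}. Here we prove this concentration from the plate equations, in the limit of weak nonlinearity, with a thickness asymptotically smaller than the shift.

If the shift is of order $\eps$, the two dispersion relations can be told apart only after a time much longer than $1/\eps$. Elementary perturbation estimates fail before that time. For plates, the shift has been calculated by formal expansions~\cite{YT,DJR17}, but we know of no proof that the motion follows it. Proofs exist for the nonlinear Schr\"odinger equation~\cite{LS,DH}, where the shift is the same for all modes. Shifts that depend on the wavenumber have been treated for gravity waves~\cite{DIP} and for an anharmonic chain~\cite{VW}, both in one dimension. These works use diagrammatic expansions and, for their own systems, reach longer times than we do. They do not cover the plate, which has $1\leftrightarrow3$ resonances and a discontinuous coupling. Our proof uses no such expansion and allows exponentially large plates.

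The deformation $\zeta$ and the stress function $\chi$ obey
\begin{equation}
\rho\,\partial_t^2\zeta=-\rho c^2\Delta^2\zeta+\{\zeta,\chi\},\qquad
\Delta^2\chi=-\frac E2\{\zeta,\zeta\},\qquad
c^2=\frac{Eh^2}{12\rho(1-\sigma^2)}.
\end{equation}
Here $\rho$ is the density, $E$ the Young modulus, $h$ the thickness, $\sigma$ the Poisson ratio, and $\{f,g\}=f_{xx}g_{yy}+f_{yy}g_{xx}-2f_{xy}g_{xy}$. Both fields are periodic on a square of side $L$, so there is no mean tension. Write $\zeta=L^{-1}\sum_k\zeta_ke^{ik\cdot x}$, where $k$ runs over the nonzero vectors of $(2\pi/L)\mathbb Z^2$. The cubic part of $\partial_t^2\zeta_k$ is then
\[
-\frac{E}{2\rho L^2}\sum_{k_1+k_2+k_3=k}
\frac{(k\times k_1)^2(k_2\times k_3)^2}{|k_2+k_3|^4}\,\zeta_{k_1}\zeta_{k_2}\zeta_{k_3}.
\]
We choose units in which $c=1$ and the initially excited waves have $|k|\le1$. With $H$ a scale for the amplitude, set
\[
|k|\zeta_k=H(a_k+\bar a_{-k}),\qquad
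\partial_t\zeta_k=-iH|k|(a_k-\bar a_{-k}),\qquad
\eps=3(1-\sigma^2)H^2/h^2 .
\]
We label the unknowns by $\alpha=(s,k)$ with $s=\pm1$, and put $z_{(+,k)}=a_k$, $z_{(-,k)}=\bar a_{-k}$ and $-\alpha=(-s,-k)$. With damping and forcing added, the equations become
\begin{align}
\dot z&=-isk^2z+\eps N(z,z,z)+\eps^2\Gamma z+\eps\eta,\label{eq}\\
N(z,z',z'')_\alpha&=-\frac{is}{L^2}\sum_{k_1+k_2+k_3=k}\ \sum_{s_1,s_2,s_3}
V(-k,k_1,k_2,k_3)\,z_{\alpha_1}z'_{\alpha_2}z''_{\alpha_3}.
\end{align}
The coupling $V(k_0,k_1,k_2,k_3)$ is the average of $\prod_{j=0}^3(\hat k_j\times\hat p)$ over the three choices $p=k_0+k_1$, $k_0+k_2$, $k_0+k_3$. Hats denote unit vectors, and a term with $p=0$ is zero. Thus $V$ is symmetric and $|V|\le1$.

The damping is $(\Gamma z)_{(s,k)}=-\gamma_k(z_{(s,k)}-z_{(-s,k)})$, with $0\le\gamma_k=\gamma_{-k}\le1$. The forcing is a real random load, $\eta_{(s,k)}=is(\nu_kg_{k,j}+\nu_{-k}\bar g_{-k,j})$ for $j-1\le t<j$. Either may vanish. Their sizes are those of a weak cascade, in which the energy is proportional to $\eps$ and the power to $\eps^3$. The initial state is $a_k(0)=\sqrt{n_k}\,g_k$, and all the $g_k$ and $g_{k,j}$ are independent standard complex Gaussians. We assume that $n_k$ and $\nu_k$ lie in $[0,1]$ and vanish outside $0<|k|\le1$, and that
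\begin{equation}
L^{-2}\sum_k|n_{k+r}-n_k|\le M|r|\quad\text{for every lattice vector }r.\label{bv}
\end{equation}
Neither isotropy nor equilibrium is required. The Kolmogorov--Zakharov (KZ) spectrum $n_k\propto k^{-2}\ln^{1/3}(k^\star/|k|)$~\cite{DJR06} is allowed on any fixed range $k_f\le|k|\le k^\star\le1$. The nonlinear dispersion relation is
\begin{equation}
\Omega_k=k^2+\eps D_k,\qquad
D_k=\frac2{L^2}\sum_{q\ne k}W(k,q)(n_q+n_{-q}),\qquad
W(k,q)=\frac{(k\times q)^4}{|k-q|^4k^2q^2}.\label{Om}
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{There are absolute constants $C,c_0>0$ and a threshold $\eps_0(M)>0$ with the following property. Let $\eps\le\eps_0$ and $\eps^{-11/10}\le L\le\exp(\eps^{-c_0})$. With probability at least $1-L^{-10}$, the solution of (\ref{eq}) exists up to $T=\eps^{-21/20}$, and for all $0\le t\le T$}
\begin{align}
L^{-2}\sum_k(1+k^2)\,\big|a_k(t)-e^{-i\Omega_kt}a_k(0)\big|^2&\le(\ln L)^C\,\eps^2t\,(1+\eps t)^5,\label{main}\\
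\sup_x\Big|L^{-1}\sum_k\hat k\,\big[a_k(t)-e^{-i\Omega_kt}a_k(0)\big]e^{ik\cdot x}\Big|&\le2\eps^{1/8}.\label{sup}
\end{align}

At time $T$ the nonlinear phase $\eps D_kT$ is of order $\eps^{-1/20}$ and diverges, while the error (\ref{main}) tends to zero. The bound (\ref{sup}) controls the slope $\nabla\zeta/H$ at every point of the plate.

The proof has three parts. The flow linearized about Gaussian waves amplifies perturbations at most linearly in time. This gives (\ref{main}) for as long as the error is pointwise small. Gaussian concentration then shows that the error does stay pointwise small. Put
\[
\ell=\ln L,\qquad \tau=\eps T=\eps^{-1/20},\qquad \Lambda=\tau^2,\qquad \mu=\eps^{1/3}.
\]
Note that $\eps^{1/2}=\tau^{-10}$ and $\Lambda/L\le\eps$. We write $X\lesssim X'$ if $X\le\ell^CX'$ with an absolute $C$, once $\eps\le\eps_0(M)$. The constant $c_0$ is chosen last, so that the finitely many powers of $\ell$ that occur are below $\tau^{1/4}$.

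We first project (\ref{eq}) on $|k|\le\Lambda$ and remove this cutoff at the end. The projected system has global solutions by the energy balance. Fix $y\in\{0,\pm e_1,\pm e_2\}$, where $e_1,e_2$ are the coordinate vectors, and multiply $z_\alpha$ and $\eta_\alpha$ by $e^{k\cdot y}$. This preserves the equation, because $N$ conserves the wavevector. It also preserves the initial covariance $\langle z_\alpha z_{\alpha'}\rangle=n_{sk}\delta_{\alpha',-\alpha}$. From now on $z$ and $\eta$ denote these weighted complex vectors.

Let $\|\cdot\|$ be the Euclidean or operator norm, and $\|\cdot\|_{\HS}$ the Hilbert--Schmidt norm. Define
\[
\Phi z(x)=\Big(L^{-1}\sum_k\hat k\,z_{(s,k)}e^{ik\cdot x}\Big)_{s=\pm},\qquad |z|_\infty=\sup_x|\Phi z(x)|.
\]
Then $\int|\Phi z|^2dx=\|z\|^2$, and $|z|_\infty\le C\Lambda\|z\|$ for projected vectors. If $z$ and $z'$ are projected,
\begin{equation}
\|N(z,z',u)\|\lesssim|z|_\infty|z'|_\infty\|u\|,\qquad
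\|N(z,z',\cdot)\|_{\HS}\lesssim\Lambda|z|_\infty\|z'\|.\label{tri}
\end{equation}
The first bound holds for any $u$, with or without the projection of $N$. Indeed, in physical space $N$ is a finite sum of terms $m_1[\phi_1\,m_2(\phi_2\phi_3)]$. The $\phi_j$ are components of the three fields, and $m_1,m_2$ are Fourier multipliers by monomials in the unit wavevector, hence bounded on $L^2$. When $\phi_1$ comes from $u$, we also use that $m_2$ has norm $O(\ell)$ on bounded functions with wavenumbers below $2\Lambda$. This holds because it then has $O(\ell)$ dyadic pieces, whose kernels have uniformly bounded $L^1$ norms. The second bound, on the projected space, follows from the first by symmetry, since each of the $O(\Lambda^2L^2)$ basis vectors has $|u|_\infty=1/L$.

We also need dispersion. By stationary phase and Poisson summation, the kernel of the linear propagator, smoothly cut off at $\Lambda$, is at most $C\min(\Lambda^2,1/|t|)$ for $|t|\le L/\Lambda$. The time integral of this bound is $O(\ell)$. The usual $TT^*$ argument therefore gives the Strichartz estimate
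\begin{equation}
\int_I|e^{-isk^2t}u|_\infty^2\,dt\lesssim\|u\|^2\qquad\text{for projected $u$ and }|I|\le1/\eps.\label{str}
\end{equation}

Let $S=e^{-is\Omega_kt}$ and $z^0=Sz(0)$, and write $z=z^0+Sb$. Then $b(0)=0$ and
\begin{equation}
\dot b=\eps f+\eps(A+B)b,\label{beq}
\end{equation}
where
\begin{align*}
f&=S^{-1}\big[N(z^0,z^0,z^0)+(isD+\eps\Gamma)z^0+\eta\big],\\
Au&=S^{-1}\big[3N(z^0,z^0,Su)+(isD+\eps\Gamma)Su\big],\\
Bu&=S^{-1}N(3z^0+Sb,Sb,Su).
\end{align*}
Since $3V(-k,q,-q,k)=W(k,q)+W(k,-q)$, we have $\langle3N(z^0,z^0,u)\rangle_\alpha=-isD_k(u_{(+,k)}+u_{(-,k)})$. The shift $D$ cancels the diagonal part of this mean. What remains is
\[
(A_0u)_\alpha=-isD_ke^{2is\Omega_kt}u_{(-s,k)}+\eps(S^{-1}\Gamma Su)_\alpha .
\]
The bound $W\le\min(1,k^2/q^2)$ gives $0\le D_k\le C\min(1,\ell k^2)$. Hence $\|\int_IA_0\,dt\|\lesssim1+\eps|I|$ on every interval.

The operator $A-A_0$ is a quadratic Wick polynomial in $z(0)$. The coefficient of $:\!z_{\alpha_1}z_{\alpha_2}\!:$ in its entry $(\alpha,\alpha')$ is
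\begin{equation}
-3isL^{-2}V(-k,k_1,k_2,k')\,e^{i\Theta t},\qquad
\Theta=s\Omega_k-s_1\Omega_{k_1}-s_2\Omega_{k_2}-s'\Omega_{k'},\label{coef}
\end{equation}
with $k=k_1+k_2+k'$. Likewise $f-A_0z(0)-S^{-1}\eta$ is a cubic Wick polynomial, with one third of these coefficients. The terms that hardly oscillate satisfy
\[
\mathcal C_1:\qquad s_1=s,\quad s_2=-s',\quad|k-k_1|\le\mu,
\]
or the condition $\mathcal C_2$ obtained by exchanging 1 and 2. Let $Z$ be the Wick polynomial whose coefficients are (\ref{coef}) times $1_{\mathcal C_1}+1_{\mathcal C_2}$, and let $Y=A-Z$. We claim that, except with probability $L^Ce^{-\ell^2}$, for all $t,t'\in[0,T]$
\begin{gather}
|z^0|_\infty+\|A\|+\|Z\|\lesssim1,\qquad\|z(0)\|+\|\eta\|\lesssim L,\label{G1}\\
\Big\|\int_0^tf\Big\|+\Lambda^{-1}\Big\|\int_0^tA\Big\|_{\HS}\lesssim L(t+\eps t^2)^{1/2},\label{G2}\\
\eps\Big\|\int_{t'}^tY\Big\|\lesssim\tau\mu,\qquad\|Z(t)Z(t')\|\lesssim\mu.\label{G3}
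\end{gather}
When all the Gaussians are smaller than $\ell$, these quantities have Lipschitz constants in time that are polynomial in $L$, apart from the piecewise constant $\eta$. It is therefore enough to treat fixed times and take a union over a grid of step $L^{-C}$. Gaussian tails and (\ref{tri}) give (\ref{G1}), except for $Z$. They also give (\ref{G2}) for $t\le1$.

For the rest we use the random tensor estimate of Deng, Nahmod and Yue, in the form of Theorem 1.1 of Kaneshiro~\cite{DNY}. Let $X$ be a matrix whose entries are Wick polynomials of degree $d$ in standard complex Gaussians, with all indices in a lattice ball of radius $L^C$. A \emph{flattening} of its coefficient tensor is the matrix obtained by joining each Gaussian index to either the row or the column index. The estimate states that $\langle\|X\|^p\rangle^{1/p}$ is at most $C_d(p\ell)^{d/2}$ times the largest norm of a flattening, for all $p\ge1$. With $p=\ell^2$, it bounds $\|X\|$ by this norm, up to a power of $\ell$, outside probability $e^{-\ell^2}$. For vectors, and thus for Hilbert--Schmidt norms, the Euclidean norm of the coefficients suffices. The bounded factors $e^{k\cdot y}\sqrt{n_{sk}}$ can be dropped, provided that the Gaussian wavevectors are kept in the unit disc.

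To count resonances, fix $k$ or $k'$. Up to $O(\eps)$, $\Theta$ is a quadratic polynomial in $(k_1,k_2)$, which varies by $O(\Lambda/L)=O(\eps)$ across a lattice cell. Its quadratic part is $-s_1k_1^2-s_2k_2^2-s_3(k_1+k_2)^2$ for some sign $s_3$. The determinant $s_1s_2+s_1s_3+s_2s_3$ equals $3$ or $-1$, so an affine change of variables turns the polynomial into $\pm x_1^2\pm x_2^2$ plus a constant. For fixed $x_2$, the set where this is within $\lambda$ of zero is an annulus or a disc of area at most $2\pi\lambda$. For $\lambda\ge\eps$, at most $CL^4\lambda$ pairs $(k_1,k_2)$ therefore have $|\Theta|\le\lambda$. A dyadic summation gives
\begin{equation}
L^{-4}\sum_{k_1,k_2}\Big|\int_Ie^{i\Theta t}dt\Big|^2\le C(|I|+\eps|I|^2).\label{count}
\end{equation}
Summing over $k$ proves (\ref{G2}) for the Wick terms. The terms in $A_0$ obey it by the bound above. So does the forcing, since each component of $\int_0^tS^{-1}\eta$ has variance $O(t)$.

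Next consider the Wick part of $\int Y$. In a flattening with both Gaussians on one side, the rows or the columns have disjoint supports once the signs are fixed. By (\ref{count}) its norm is at most $CT\eps^{1/2}\le CT\mu$. The flattening with rows $(\alpha,\alpha_1)$ is block diagonal in $r=k-k_1=k_2+k'$. We bound each block by its Hilbert--Schmidt norm, in three cases.

(i) If $s_1=-s$ or $s_2=s'$, then $\Theta$ is quadratic in $k_1$ or in $k_2$, and the annulus count applies again.

(ii) If $s_1=s$, $s_2=-s'$ and $|r|>\mu$, then $\Theta$ is affine in $k_1$, up to $O(\eps)$, with slope $2|r|$. At most $CL^4\lambda/\mu$ pairs have $|\Theta|\le\lambda$, and the norm is at most $CT(\eps/\mu)^{1/2}=CT\mu$.

(iii) Otherwise $\mathcal C_1$ holds, and the coefficient vanishes unless $\mathcal C_2$ holds too. This confines $k_2$ to a disc of radius $\mu$, and the norm is again at most $CT\mu$.

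The last flattening is symmetric to this one. Together with the bound on $\int A_0$, this proves the first part of (\ref{G3}).

For $Z$ we use a simple counting rule. Suppose that a tensor has $j$ bounded wavevectors tied by one conservation law, and entries at most $\kappa L^{2-j}$. Then its flattenings have norm at most $C\kappa$. Indeed, the norm of a matrix is at most its largest entry times the geometric mean of the maximal numbers of nonzero entries in a row and in a column, and the product of these numbers is $O(L^{2j-4})$. With $j=4$ the rule gives $\|Z\|\lesssim1$.

By symmetry, $Z$ is twice its $\mathcal C_1$ part. In the entry $(\alpha,\alpha')$ of $Z(t)Z(t')$, let $\alpha''=(s'',q)$ be the intermediate index. Label the Gaussians 1, 2 in the first factor and 3, 4 in the second. The three vectors $k-k_1$, $k_2+k_3$ and $k_4+k'$ are then $O(\mu)$, which groups the six wavevectors into three pairs. We expand the product by Wick's theorem.

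The term without contraction has entries $O(L^{-4})$. In any flattening, one side carries at least three wavevectors, from at least two pairs. One of them is fixed by the conservation law. Another, taken from a different pair, has only $O(\mu^2L^2)$ values once its partner is known. The counting rule thus gains a factor $\mu$, and this term is $\lesssim\mu$. The contractions $(1,3)$, $(1,4)$ and $(2,4)$, and both double contractions, involve a sum over $k_1$ or $k_4$. This sum is confined to a disc of radius $\mu$, so the rule applies with $\kappa=C\mu^2$.

Only the contraction $(2,3)$ remains, for which $\alpha_3=-\alpha_2$. Its coefficient is a sum over $\alpha''$, with $\alpha_2=(-s'',r-q)$ and $r=k-k_1$, weighted by $n_{s''(q-r)}$. Exchange $\alpha''$ and $\alpha_2$ in this sum. The constraints, both couplings $V$ and both phases $\Theta$ are unchanged, because $V$ is symmetric and $\Omega$ is even. The prefactor $s''$ of the second factor changes sign, and the weight becomes $n_{s''q}$. Averaging the two forms of the sum and using (\ref{bv}), we bound the coefficient by
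\[
CL^{-4}\sum_q|n_{q-r}-n_q|\le CM\mu L^{-2}.
\]
The counting rule completes the proof of (\ref{G3}). This last cancellation is an operator form of the one found by Deng and Hani between irregular chains of diagrams~\cite{DH}. Physically, $Z$ turns a change of intensity into a change of phase, and a change of phase does not alter the intensity.

We now draw the deterministic consequences. Let $\mathcal G_t$ be the event that (\ref{G1})--(\ref{G3}) hold and that $|Sb|_\infty\le\tau^{-5/2}$ on $[0,t]$. We work on this event and within this time interval. The equation for $S^{-1}z$, linearized about the true solution, has generator $\eps(A+B')$, where $B'u=3S^{-1}N(2z^0+Sb,Sb,Su)$. By (\ref{tri}), $\|B\|+\|B'\|\lesssim\tau^{-5/2}$.

Let $U(t,t')$ be the propagator of $\eps(A+B)$. Put $\mathcal Y=\eps\int_{t'}^tY$, $\mathcal Z=\eps\int_{t'}^tZ$ and $Q=(1+\mathcal Y)(1+\mathcal Z)$. Then $\|Q\|\lesssim1+\eps(t-t')$, and
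\[
R:=\eps(A+B)Q-\partial_tQ=\eps\big[Z\mathcal Z+A\mathcal Y(1+\mathcal Z)-\mathcal YZ+BQ\big].
\]
By (\ref{G1}) and (\ref{G3}), $\int\|R\|\,dt\lesssim\tau^3\mu+\tau^{-1/2}$, so this integral is below $1/2$. Duhamel's formula $U(t,t')=Q(t,t')+\int_{t'}^tU(t,t'')R(t'',t')\,dt''$ then gives
\begin{equation}
\|U(t,t')\|\lesssim1+\eps(t-t').\label{U}
\end{equation}
The same holds with $B'$ in place of $B$.

Let $F=\eps\int_0^tf$. By (\ref{beq}), $b-F$ solves the linear equation with generator $\eps(A+B)$ and source $\eps(A+B)F$. Equations (\ref{G2}) and (\ref{U}) give
\begin{equation}
\|b(t)\|\lesssim L\,\eps t^{1/2}(1+\eps t)^{5/2}\lesssim L\tau^{-7}.\label{b}
\end{equation}
Let $J(t)$ be the propagator of $\eps(A+B')$ from time 0, and $\mathcal A=\eps\int_0^tA$. An integration by parts yields $J-1=\mathcal AJ-\int_0^t\mathcal A\dot J+\eps\int_0^tB'J$. Here $\|J\|\lesssim\tau$ and $\|\dot J\|\lesssim\eps\tau$. Moreover $\|\mathcal A\|_{\HS}\lesssim L\tau^{-7}$ by (\ref{G2}), and $\|B'\|_{\HS}\lesssim\Lambda\|b\|\lesssim L\tau^{-5}$ by (\ref{tri}). Hence
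\begin{equation}
\|J-1\|_{\HS}\lesssim L\tau^{-3}.\label{J}
\end{equation}

Dispersion makes the flow almost affine near such a solution. Let $g\in\mathcal G_t$ be the finite vector of all the Gaussians, and replace it by $g+v$ with $\|v\|\le\ell$. Call $u=Sd$ the change in $z$, and $\delta\eta$ the change in the forcing. Then $\|d(0)\|\lesssim1$, $\int_0^T\|\delta\eta\|\,dt\lesssim T^{1/2}$, and
\[
\dot d=\eps(A+B')d+\eps S^{-1}\big[N(3z+u,u,u)+\delta\eta\big].
\]
As long as $\|d-Jd(0)\|\le1$, we have $\|u\|\lesssim\tau$, and so
\[
\|\dot u+isk^2u\|\lesssim\eps\tau(1+|u|_\infty^2)+\eps\|\delta\eta\|.
\]
Let $X^2=\int_I|u|_\infty^2dt$, with $|I|\le1/\eps$. By (\ref{str}) and Duhamel's formula, $X\lesssim\tau(1+\eps X^2)$. Since $\eps\tau^2=\tau^{-18}$, continuity in the length of $I$ gives $X\lesssim\tau$. Adding $O(\tau)$ intervals, we get $\int|u|_\infty^2\lesssim\tau^3$ and $\int|u|_\infty\lesssim\tau^2\eps^{-1/2}$. Equations (\ref{tri}) and (\ref{U}) now give
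\begin{equation}
\|d-Jd(0)\|\lesssim\eps\tau^2(\tau^2\eps^{-1/2}+\tau^3)+\eps\tau T^{1/2}\lesssim\tau^{-6}.\label{aff}
\end{equation}
The provisional bound $\|d-Jd(0)\|\le1$ is therefore never reached.

It remains to show that $\mathcal G_T$ is very probable. We use Gaussian concentration in place of higher diagrams, a strategy that has a precedent for singular stochastic equations~\cite{LOTT}. Suppose that $\mathcal G_t$ has probability at least $3/4$. At time $t$, let $\beta(x)=\Phi Sb(x)$, and let $K(x)$ be the norm of the linear map $u\mapsto\Phi S(J-1)u(x)$. On $\mathcal G_t$, (\ref{b}) and (\ref{J}) give
\[
L^{-2}\int\big(|\beta|^2+K^2\big)\,dx\le L^{-2}\big(\|b\|^2+\|J-1\|_{\HS}^2\big)\lesssim\tau^{-6}.
\]
The law of $g$ and the event $\mathcal G_t$ are invariant under translations of the plate. Thus $\langle1_{\mathcal G_t}(|\beta(x)|^2+K(x)^2)\rangle\lesssim\tau^{-6}$ for each $x$. By Markov's inequality, $|\beta(x)|+K(x)\lesssim\tau^{-3}$ on a subset of $\mathcal G_t$ of probability at least $1/2$. Moving a distance at most $\ell$ from this subset changes $b$ by $d-d(0)$. By (\ref{aff}), it changes $\beta(x)$ by an amount $\lesssim K(x)+\Lambda\tau^{-6}\lesssim\tau^{-3}$.

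The Gaussian isoperimetric inequality~\cite{Borell} states that the $\ell$-neighbourhood of a set of probability at least $1/2$ has probability at least $1-e^{-\ell^2/2}$. So $|\beta(x)|\lesssim\tau^{-3}$ outside probability $e^{-\ell^2/2}$. By Bernstein's inequality, $\sup|\beta|$ is at most twice its maximum on a grid of $O(\Lambda^2L^2)$ points. Hence $|Sb(t)|_\infty\le\tau^{-5/2}/2$, except with probability $L^3e^{-\ell^2/2}$.

As long as $\mathcal G_t$ holds, $|\partial_t(Sb)|_\infty\lesssim L$ by (\ref{beq}) and (\ref{b}). The bound just obtained therefore extends $\mathcal G_t$ to $\mathcal G_{t+L^{-2}}$. Starting from $t=0$, we reach $T$ in at most $L^3$ steps. Thus $\mathcal G_T$ holds for all five values of $y$ with probability at least $1-L^Ce^{-\ell^2/2}\ge1-L^{-10}$. Since $\sum_ye^{2k\cdot y}\ge e^{|k|}$, (\ref{b}) gives (\ref{main}) for the projected system. The definition of $\mathcal G_T$ gives (\ref{sup}), without the factor 2.

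Finally we remove the cutoff. Let $z$ be the projected solution for $y=0$, and write the exact solution as $z+w$. We use the norm $\|w\|_*=\|(1+k^2/\Lambda^2)w\|$, which controls $L^{-1}\sum|w_\alpha|$ up to a factor $C\Lambda$. Young's inequality gives $\|N(u,u',u'')\|_*\le C\Lambda^2\|u\|_*\|u'\|_*\|u''\|_*$. So $w$ exists and is unique for as long as this norm is finite.

By (\ref{tri}), applied to the weighted solutions, $\|e^{k\cdot y}N(z,z,z)\|\lesssim L$ for each $y$. The discarded part of $N(z,z,z)$ lies in $\Lambda<|k|\le3\Lambda$, and thus has norm $\lesssim Le^{-\Lambda/2}$. Leibniz's rule, Bernstein's inequality and (\ref{tri}) give $\|N(z,z,w)\|_*\lesssim\|w\|_*$. While $\|w\|_*\le L^{-2}$, the terms of higher order in $w$ are also $\lesssim\|w\|_*$. Gronwall's lemma then yields
\[
\|w(t)\|_*\lesssim\eps tL\exp(\tau\ell^C-\tau^2/2),\qquad\text{hence}\qquad\|w(t)\|_*\le\eps tL^{-10}.
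\]
This keeps $\|w\|_*$ below $L^{-2}$ up to time $T$, and it is negligible in both (\ref{main}) and (\ref{sup}). The theorem is proved.

The measured spectrum follows at once. Take a record of length $t=\eps^{-1-\delta}$, with $0<\delta\le1/20$, and a smooth window $\psi$ supported in $(0,1)$ with $\int\psi^2=1$. Define
\[
E(k,\omega)=\frac1{2\pi tH^2}\Big|\int\psi(t'/t)\,\partial_t\zeta_k(t')\,e^{i\omega t'}dt'\Big|^2 .
\]
On the event of the theorem,
\begin{equation}
L^{-2}\sum_k\int_{\left||\omega|-\Omega_k\right|>\eps^{1+\delta/2}}E(k,\omega)\,d\omega\le C_{\psi,\delta}\,(\ln L)^C\,\eps^{1-6\delta}.\label{spec}
\end{equation}
Indeed, the free waves $e^{-i\Omega_kt}a_k(0)$ contribute only through the tail of the Fourier transform of $\psi$ beyond $\eps^{-\delta/2}$, which is smaller than any power of $\eps$. Plancherel's identity and (\ref{main}) bound the rest. In these units the total energy per unit area is of order one. For $\delta=1/20$, all of it except a part $\lesssim\eps^{7/10}$ lies within $\eps^{41/40}$ of the nonlinear surface. The band is thinner than the shift, so the statement would be false for the linear dispersion relation. It also justifies the use of $\Omega_k$ to convert space spectra into time spectra, which Ref.~\cite{Cobelli} checked empirically.

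The shift takes a simple form for an isotropic, piecewise continuous spectrum as $L\to\infty$. The angular average of $(k\times q)^4/|k-q|^4$ is $\frac38\min(|k|,|q|)^4$. This is Newton's shell theorem in six dimensions, where $|k-q|^{-4}$ is the Coulomb potential and $\sin^4\theta$ the angular weight. Let $E_v(\omega)$ be the one-point velocity spectrum at leading order, with $\int_0^\infty E_v\,d\omega=\langle(\partial_t\zeta)^2\rangle$. In physical units, with $\omega=ck^2$, (\ref{Om}) becomes
\begin{equation}
\delta\omega(\omega)=\frac{9(1-\sigma^2)}{4h^2}\int_0^\infty\min\Big(\frac\omega{\omega'},\frac{\omega'}\omega\Big)E_v(\omega')\,\frac{d\omega'}{\omega'}.\label{shift}
\end{equation}
The kernel is the one obtained formally by D\"uring, Josserand and Rica~\cite{DJR17}. What the theorem adds is that the solutions of the plate equations follow it. In the variable $\ln\omega$, (\ref{shift}) is a convolution with $e^{-|\cdot|}$, and it can be inverted:
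\begin{equation}
\Big[1-\Big(\omega\frac{d}{d\omega}\Big)^2\Big]\delta\omega=\frac{9(1-\sigma^2)}{2h^2}\,E_v(\omega).
\end{equation}

A plateau of the shift thus requires a flat $E_v$ on the same interval. The KZ spectrum is flat up to a logarithm, and well inside its range it gives $\delta\omega\propto P^{1/3}\ln^{1/3}(k^\star/|k|)$. Well inside a range where $E_v\propto\omega^{-0.6}$, as measured, the shift decreases with the same exponent. Above the excited range it equals $9(1-\sigma^2)\langle(\partial_t\zeta)^2\rangle/(4h^2\omega)$. For a plate without mean tension, this favours the decay seen in Ref.~\cite{Mordant} over the plateau of Ref.~\cite{Cobelli}. The kernel is also scale invariant. If $E_v/P^{1/2}$ depends only on $\omega/P^{1/3}$, then $\delta\omega/P^{1/2}$ depends only on $|k|/P^{1/6}$, which is the collapse reported in Ref.~\cite{Mordant}.

The persistence of waves on a nonlinear dispersion surface, so far an observation and an assumption of WT theory, is thus a consequence of the F\"oppl--von K\'arm\'an equations for weak Gaussian waves in or out of equilibrium. The result has limits. The plate is periodic, and its initial spectrum is prescribed. We have not shown that the steady state of a shaken plate is close to Gaussian. The exponent $21/20$ is not optimized, and $T$ is shorter than the kinetic time $\eps^{-2}$. The factor $\eps^2t$ in (\ref{main}) is the growth expected from kinetic theory, but (\ref{spec}) gives only an upper bound on the width of the line. Reaching the kinetic time would give access to the width itself.

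\begin{thebibliography}{99}
\bibitem{ZLF} V. E. Zakharov, V. S. L'vov and G. Falkovich, \emph{Kolmogorov Spectra of Turbulence I} (Springer, Berlin, 1992).
\bibitem{Newell} A. C. Newell, S. Nazarenko and L. Biven, Physica D \textbf{152--153}, 520 (2001).
\bibitem{DJR06} G. D\"uring, C. Josserand and S. Rica, Phys. Rev. Lett. \textbf{97}, 025503 (2006).
\bibitem{Cobelli} P. Cobelli, P. Petitjeans, A. Maurel, V. Pagneux and N. Mordant, Phys. Rev. Lett. \textbf{103}, 204301 (2009).
\bibitem{Mordant} N. Mordant, arXiv:1006.3668.
\bibitem{Miquel} B. Miquel, A. Alexakis and N. Mordant, arXiv:1405.3406.
\bibitem{YT} N. Yokoyama and M. Takaoka, arXiv:1302.3688 and arXiv:1312.7211.
\bibitem{DJR17} G. D\"uring, C. Josserand and S. Rica, arXiv:1502.00393, Eq.~(7); Physica D \textbf{347}, 42 (2017).
\bibitem{LS} J. Lukkarinen and H. Spohn, Invent. Math. \textbf{183}, 79 (2011).
\bibitem{DH} Y. Deng and Z. Hani, Invent. Math. \textbf{233}, 543 (2023); arXiv:2311.10082.
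\bibitem{DIP} Y. Deng, A. Ionescu and F. Pusateri, arXiv:2504.14304.
\bibitem{VW} K. Vassilev and B. Wu, arXiv:2605.19308.
\bibitem{DNY} Y. Deng, A. Nahmod and H. Yue, Invent. Math. \textbf{228}, 539 (2022); C. Kaneshiro, arXiv:2512.02250.
\bibitem{LOTT} P. Linares, F. Otto, M. Tempelmayr and P. Tsatsoulis, Invent. Math. \textbf{237}, 1469 (2024).
\bibitem{Borell} C. Borell, Invent. Math. \textbf{30}, 207 (1975).
\end{thebibliography}

\end{document}
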